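\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thm-main}{Main Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Diff}{Diff}

\begin{document}

\title[Devaney chaos with zero entropy]{Mixing diffeomorphisms with dense periodic points and zero entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every compact connected manifold of dimension at least three carries a volume-preserving $C^\infty$ diffeomorphism which is mixing, has a dense set of periodic points, and has zero topological entropy. This settles, for all these manifolds, the question of whether Devaney chaos forces positive entropy. By a theorem of Le Calvez and Tal, the two-sphere carries no such diffeomorphism.
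\end{abstract}

\maketitle

\section{Introduction}

Dirb\'ak, Snoha and \v{S}pitalsk\'y \cite{DSS} proved that on a continuum with a free arc, other than the circle, every transitive map has positive topological entropy. By a theorem of Le Calvez and Tal \cite[Cor.~J]{LT2} (see also \cite{LT1}), the entropy is also positive for every orientation-preserving homeomorphism of $S^2$ which is Devaney chaotic, that is, transitive with dense periodic points. On the other hand, there are Devaney chaotic subshifts with zero entropy (see \cite{FKKL}), and the Cantor fan carries such a map as well. Which spaces admit a Devaney chaotic map with zero entropy? This question is discussed in \cite[\S1]{Sp}. It goes back to Balibrea and Snoha \cite{BS}, who studied the infimum of the entropies of Devaney chaotic maps, and whether it is attained, on spaces including discs, spheres and tori.

Several known systems come close to an answer for manifolds. The time-one map of the horocycle flow on $SL(2,\R)/SL(2,\Z)$ is mixing, has dense periodic points and has zero entropy, but its phase space is not compact (adding a trefoil knot, as in \cite{Ghys}, turns it into a homeomorphism of $S^3$). Fayad \cite{Fayad} found mixing flows with zero entropy on $\T^3$, but they have no periodic orbits. Recently, Wang, Yu and Zhou \cite{WYZ} constructed smooth mixing diffeomorphisms with zero entropy on the disc, the two-sphere and all tori of dimension at least two. These have at most two periodic points. We know of no earlier transitive volume-preserving diffeomorphism of a compact manifold with dense periodic points and zero entropy. We prove the following theorem, stated in full in Section~\ref{sec:main}.

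\begin{thm-main}[short version]
Every compact connected smooth manifold of dimension at least three admits a mixing volume-preserving $C^\infty$ diffeomorphism with dense periodic points and zero topological entropy.
\end{thm-main}

Thus the infimum studied in \cite{BS} is zero and is attained on each of these manifolds. The result of \cite{LT2}, applied to the square of the map, shows that the theorem fails on $S^2$, so the bound on the dimension cannot be lowered. We leave the real-analytic case open.

The proof uses approximation by conjugation, due to Anosov and Katok \cite{AK} (see also \cite{FK}). Each step of that method changes a rotation number and so destroys periodic orbits. We protect a periodic orbit by surrounding it with a tube in which the map is a twist. Such a tube is filled with invariant tori, and these obstruct transitivity. The main new step, Proposition~\ref{prop:shrink}, shows that an arbitrarily small perturbation makes the tube as thin as we wish. The twist also produces mixing. We fill almost the whole manifold with tubes and rebuild only a small part of them at a time, while the others keep correlations small. Mixing by shear goes back to Kochergin \cite{Koch}, and the idea of having some shear at work at every time is used in \cite{Fayad}. To handle an arbitrary manifold we use maps that are flat along a null set, as in \cite{Katok}.

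\section{Basic definitions}

Throughout, $M$ is a compact connected smooth Riemannian manifold of dimension $d\ge3$, possibly with boundary, and $\mu$ is a probability measure on $M$ with a smooth positive density. We write $\T=\R/\Z$ and $e(t)=\exp(2\pi it)$. The group $\Diff_\mu(M)$ of $\mu$-preserving $C^\infty$ diffeomorphisms carries the $C^\infty$ topology, for which we fix a complete metric. The word \emph{close} always refers to this topology.

A map $f\in\Diff_\mu(M)$ is \emph{mixing} if $\int(\psi\circ f^m)\psi'\,d\mu\to0$ as $m\to\infty$ for all $\psi,\psi'\in L^2(\mu)$ of mean zero. Put
\[
\lambda(f)=\lim_{m\to\infty}\frac1m\log\|Df^m\|_\infty=\inf_{m\ge1}\frac1m\log\|Df^m\|_\infty\ge0 .
\]
The function $\lambda$ is upper semicontinuous and invariant under smooth conjugacy. The Lipschitz bound for entropy \cite[Thm.~3.2.9]{KH}, applied to the iterates of $f$, gives
\begin{equation}\label{eq:entropy}
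h_{\mathrm{top}}(f)\le d\,\lambda(f).
\end{equation}

Let $D\subset\R^2$ be the open disc of area one centred at $0$. The interior of $M$ contains an open set of full measure diffeomorphic to $\R^d$ (see \cite{Katok}). Deleting a linear subspace of codimension two from $\R^k$ leaves a copy of $\T\times\R^{k-1}$. Doing this $d-2$ times, we obtain an open set $N\subset M$ of full measure diffeomorphic to $\R^2\times\T^{d-2}$. Two volume forms with the same finite total volume on a connected oriented manifold are diffeomorphic \cite{GS}. Hence we may identify
\[
N=D\times\T\times\T^{d-3},\quad\text{with coordinates }(z,\theta,y),
\]
so that $\mu$ is Lebesgue measure on $N$. For a function $\Psi$ on $N$ we write $\Pi\Psi$ for its average over $\theta$.

Let $\Omega\subset\T\times\R$ be open and connected. An area-preserving diffeomorphism is \emph{admissible in $\Omega$} if it is joined to the identity by a smooth isotopy supported in a compact subset of $\Omega$. We need the following standard fact (compare \cite{AK}).
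\begin{itemize}
\item[(P)] Every permutation of finitely many disjoint closed squares in $\Omega$, which are translates of each other, is realized by a diffeomorphism admissible in $\Omega$.
\end{itemize}
Indeed, shrinking, moving and re-expanding the squares gives an isotopy whose final map is a translation near each square. Moser's theorem \cite{Moser}, applied with compact support in the connected complement of the squares, then corrects the area form.

\section{Model maps}

An \emph{inner tube} is a set $W=\{|z-z_W|<\sqrt{l/\pi}\}\subset N$ whose closure in $M$ lies in $N$. On it we put $r=\pi|z-z_W|^2$, and we let $\varphi\in\T$ be the polar angle of $z-z_W$. Its \emph{core} is the torus $\{z=z_W\}$. An \emph{outer tube} is a set $W=\{0<r<l\}\subset N$, where now $r=1-\pi|z|^2$, $l<1$, and $\varphi$ is the polar angle of $z$. In both cases $d\mu=d\varphi\,dr\,d\theta\,dy$ and $\mu(W)=l$.

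Fix a smooth function $b_*\ge0$ on $(0,1)$, positive near $0$ and tending to $0$ there, with the following property. In the outer coordinates, the vector fields $b_*(r)\partial_\varphi$ and $b_*(r)\partial_\theta$ extend smoothly to $M$ and vanish on $M\setminus N$ with all derivatives. To get $b_*$, sum bump functions whose supports shrink to $0$, with coefficients so small that both series of vector fields converge in $C^\infty(M)$.

The \emph{twist data} of a tube are rational numbers $a\ne0$ and $\rho$, and a \emph{profile}, that is, a smooth function $b\colon(0,l)\to(0,\infty)$ such that
\[
b=1\text{ near }l,\qquad \int_0^lb(r)\,dr=l .
\]
For an inner tube we require that $b$ extend smoothly to $r=0$ with $b(0)=0$. For an outer tube we require that $a=-1$, $\rho=0$, and $b=b_*$ near $0$.

Take one outer tube and finitely many inner tubes, with pairwise disjoint closures and with twist data. The complement in $N$ of their closures is the \emph{bulk}. It has the form $B\times\T\times\T^{d-3}$, with $B\subset D$ open and connected. For $\beta\in\R$ define $F_\beta$ on each tube by
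\begin{equation}\label{eq:model}
F_\beta(\varphi,r,\theta,y)=\bigl(\varphi+a(1-b(r)),\ r,\ \theta+\rho+(\beta-\rho)b(r),\ y\bigr).
\end{equation}
On the rest of $N$ let $F_\beta(z,\theta,y)=(z,\theta+\beta,y)$, and on $M\setminus N$ let $F_\beta$ be the identity. Near $M\setminus N$ this is the time-one map of $b_*(r)(\partial_\varphi+\beta\partial_\theta)$. Therefore $F_\beta\in\Diff_\mu(M)$, and $F_\beta$ depends continuously on $\beta$. If $\beta$ is rational, we call $F=F_\beta$, together with its tubes and their data, a \emph{model map} with \emph{angle} $\beta$. On a core, $F$ rotates $\theta$ by $\rho$ whatever the angle is. In particular, cores consist of periodic points.

Every model map satisfies
\begin{equation}\label{eq:lambda}
\lambda(F)=0 .
\end{equation}
To see this, note that the sets $V_t=(M\setminus N)\cup\{1-\pi|z|^2<t\}$, for small $t>0$, form a basis of invariant neighbourhoods of $M\setminus N$, where $DF$ is the identity. Given $\eps>0$, we thus have $\|DF^m\|\le e^{\eps m}$ on some $V_t$. On the compact set $M\setminus V_t\subset N$, the explicit formulas show that $\|DF^m\|$ grows at most linearly.

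\section{Shrinking a tube}

We begin with a rearrangement lemma on an annulus. It is essential that the equality in it is exact and holds all the way up to $r=l$.

\begin{lemma}\label{lem:rearrange}
Let $b$ be a profile on $(0,l)$, regarded as a function on $A=\T\times(0,l)$, and let $0<\eps<l$. There is $w\in C_c^\infty(A)$ of integral zero with the following property. For every $\eta>0$ there is a diffeomorphism $h$, admissible in $A$, such that
\[
\int_\T(b+\eta w)(h(s,r))\,ds=1\quad\text{for }\eps\le r<l .
\]
\end{lemma}

\begin{proof}
We clear a vertical strip, mix approximately outside it, and then use $w$ inside the strip to remove the error.

\emph{Step 1: the strip.} Let $b=1$ on $[l_0,l)$. Choose $X\in C_c^\infty((0,l))$ such that the time-one map of $\dot r=X(r)$ sends $\eps/4$ above $l_0$. Let $h_0$ be the time-one map of the divergence-free field
\[
\dot s=-\tfrac1{2\pi}\sin(2\pi s)X'(r),\qquad \dot r=\cos(2\pi s)X(r).
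\]
The function $g_0=(b-1)\circ h_0$ is uniformly continuous and has integral zero. It vanishes near $\{0\}\times[\eps/4,l)$ and near $r=l$. So there are $0<\gamma<1/20$ and $\eps<l_1<l$ such that $g_0=0$ on $\T\times[l_1,l)$ and on
\[
S=[-5\gamma,5\gamma]\times[\eps/4,l).
\]
Fix $l_1<l_2<l_3<l$. Take $\sigma\in C_c^\infty((-5\gamma,5\gamma))$ of integral zero, with $\sigma=0$ on $[-4\gamma,-\gamma]$ and $\sigma=1$ on $[\gamma,4\gamma]$. Take $\nu\in C_c^\infty((\eps/4,l))$ with $\nu=1$ on $[\eps/2,l_3]$. Put
\[
w_0(s,r)=\sigma(s)\nu(r),\qquad w=w_0\circ h_0^{-1}.
\]

\emph{Step 2: approximate mixing.} Let $O=(\T\times(0,l_2))\setminus S$. We claim that for every $\tau>0$ there is $h_1$, admissible in $O$, such that
\begin{equation}\label{eq:E}
E(r):=\int_\T g_0(h_1(s,r))\,ds\quad\text{satisfies}\quad |E(r)|\le\tau\quad\text{for }\eps/2\le r<l .
\end{equation}
For large $n$, tile $\T\times\R$ by the staggered squares
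\[
\Bigl[\frac jn,\frac{j+1}n\Bigr]\times\Bigl[\frac in+\frac j{n^2},\frac{i+1}n+\frac j{n^2}\Bigr],\qquad 0\le j<n,\quad i\in\Z .
\]
Let $\mathcal Q$ be the family of squares contained in $O$, and let $\Omega$ be the interior of their union. In each column these squares form one run, which starts below height $2/n$ and ends above height $\eps/4-2/n$. Hence $\Omega$ is connected. Let $g_Q$ be the value of $g_0$ at the centre of $Q$. Since $\int_Og_0=0$, the average of $g_Q$ over $\mathcal Q$ tends to $0$ as $n\to\infty$.

Let $\mathcal Q(r)$ consist of the squares of $\mathcal Q$ whose height interval, with its top end removed, contains $r$. It has at most $n$ members, and there are at most $ln^2+1$ different families $\mathcal Q(r)$. Let $\varpi$ be a uniformly random permutation of $\mathcal Q$. By Hoeffding's inequality for sampling without replacement \cite[Thms.~2 and 4]{Hoeffding}, the sum $\sum_{Q\in\mathcal Q(r)}g_{\varpi Q}$ differs from its mean by more than $n\tau/4$ with probability at most $2e^{-cn}$. Here $c>0$ depends only on $\tau$ and $\|g_0\|_\infty$. So for large $n$ there is a permutation $\varpi$ with
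\begin{equation}\label{eq:perm}
\Bigl|\frac1n\sum_{Q\in\mathcal Q(r)}g_{\varpi Q}\Bigr|\le\frac\tau2\quad\text{for all }r .
\end{equation}
Let $Q'\subset Q$ be the concentric closed square of side $n^{-1}-n^{-3}$. By (P) there is $h_1$, admissible in $\Omega$, with $h_1(Q')=(\varpi Q)'$ for all $Q\in\mathcal Q$.

Fix $r\ge\eps/2$. Because of the staggering, $r$ is within $n^{-3}/2$ of a horizontal edge in at most one column. Hence the part of the circle $\T\times\{r\}$ which lies in squares $Q\in\mathcal Q(r)$ but outside the squares $Q'$ has length $O(1/n)$. Outside the squares of $\mathcal Q(r)$ the map $h_1$ is the identity on this circle, and $g_0$ vanishes there, except in the columns meeting $s=\pm5\gamma$. Thus $E(r)$ differs from the sum in \eqref{eq:perm} by $o(1)$, uniformly in $r$. This proves \eqref{eq:E}. Note that $E(r)=0$ for $r\ge l_2$.

\emph{Step 3: exact correction.} Given $\eta$, put $g_1=(g_0+\eta w_0)\circ h_1=g_0\circ h_1+\eta w_0$. Its integral over $\T\times\{r\}$ is $E(r)$. On the rectangle $P=[-4\gamma,4\gamma]\times[\eps/2,l_3]$ we have $g_1=\eta\sigma(s)$. Fix a smooth cutoff $\chi$, equal to $0$ on a neighbourhood of $(0,\eps/2]$ and to $1$ on $[\eps,l)$, and put
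\[
\alpha(r)=\frac{\chi(r)}\eta\int_r^lE(t)\,dt .
\]
Then $\alpha\in C_c^\infty((\eps/2,l_3))$ and $\eta\alpha'=-E$ on $[\eps,l)$. We choose $\tau$ in Step 2 so small that $|\alpha'|\le\gamma$. Take $\kappa\in C_c^\infty((-4\gamma,4\gamma))$ with $0\le\kappa\le1$ and $\kappa=1$ on $[-3\gamma,3\gamma]$. Let $h_2$ be the time-one map of the divergence-free field
\[
\dot s=\kappa(s)\alpha'(r),\qquad\dot r=-\kappa'(s)\alpha(r),
\]
which is supported in $P$. If $|s|\le2\gamma$, then $h_2(s,r)=(s+\alpha'(r),r)$. Points of $P$ with $s>2\gamma$ stay in $\{s>\gamma\}$, and those with $s<-2\gamma$ stay in $\{s<-\gamma\}$. Hence on $P$ we have
\[
g_1(h_2(s,r))=\eta\,\tilde\sigma(s+\alpha'(r)),
\]
where $\tilde\sigma$ equals $\sigma$ on $[-\gamma,\gamma]$, is $0$ to the left and is $1$ to the right. It follows that
\[
\int_\T g_1(h_2(s,r))\,ds=E(r)+\eta\alpha'(r)=0\quad\text{for }\eps\le r<l.
\]
Since $g_1\circ h_2=(b-1+\eta w)\circ h_0\circ h_1\circ h_2$, we take $h=h_0\circ h_1\circ h_2$.
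\end{proof}

\begin{proposition}\label{prop:shrink}
Let $F$ be a model map with angle $\beta$, let $W$ be one of its tubes, inner or outer, and let $0<\eps<\mu(W)$. There are a model map $F'$ and $G\in\Diff_\mu(M)$, with $GF'G^{-1}$ arbitrarily close to $F$, such that:
\begin{enumerate}
\item $G$ is supported in a compact subset of $W\cap\{r>0\}$;
\item the angle of $F'$ is greater than $\beta$;
\item the tubes and twist data of $F'$ are those of $F$, except that $W$ is replaced by $W\cap\{r<\eps\}$, with the same $a$ and $\rho$ and a new profile.
\end{enumerate}
\end{proposition}

\begin{proof}
We work on $W\cap\{r>0\}$ and omit $y$, which none of the maps below changes. Write $x=(\varphi,\theta)\in\T^2$, $\omega=(a,\rho)$ and $v=(-a,\beta-\rho)$. Then
\[
F(x,r)=(x+\omega+b(r)v,\ r).
\]
Choose an integer $k\ge1$ such that $k\beta$ and $j=k(\beta-\rho)/a$ are integers, and put
\[
s=j\varphi+k\theta\in\T .
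\]
Translations by $\omega$ and by real multiples of $v$ preserve $s$.

Apply Lemma~\ref{lem:rearrange} with $\eps/2$. Take $\eta$ so small that $b+\eta w>0$ and that the map
\[
\tilde F(x,r)=\bigl(x+\omega+(b+\eta w)(s,r)\,v,\ r\bigr),
\]
extended by $F$ to the rest of $M$, is as close to $F$ as required. Let $h$ be the corresponding admissible map. Lifting its isotopy, we write $h(s,r)=(s+\xi(s,r),R(s,r))$, where $\xi$ is real-valued and compactly supported. Put
\[
\hat h(\varphi,\theta,r)=\bigl(\varphi,\ \theta+\xi(s,r)/k,\ R(s,r)\bigr).
\]
For fixed $\varphi$ this is a lift of $h$ through the covering $(\theta,r)\mapsto(s,r)$. So $\hat h$ is a compactly supported volume-preserving diffeomorphism. It commutes with every translation that preserves $s$. Therefore
\[
\hat h^{-1}\tilde F\hat h(x,r)=(x+\omega+g(s,r)v,\ r),\quad\text{where }g=(b+\eta w)\circ h .
\]
Let $\bar g(r)=\int_\T g(s,r)\,ds$. Then $\bar g>0$, $\int_0^l\bar g=l$, and $\bar g=1$ on $[\eps/2,l)$. Near both ends of $(0,l)$ we have $g=\bar g=b$.

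For rational $\delta>0$, let $\tilde F_\delta$ be the time-one map of the vector field
\[
X_\delta=g(s,r)\,v+\delta\,\bar g(r)\,\partial_\theta
\]
followed by the translation by $\omega$. Near both ends of $(0,l)$ it agrees with $F_{\beta+\delta}$, and we extend it by $F_{\beta+\delta}$ to the rest of $M$. Then $\tilde F_\delta\to\hat h^{-1}\tilde F\hat h$ as $\delta\to0$. Put
\[
u(s,r)=\frac1{\delta k\,\bar g(r)}\int_0^s\bigl(g(t,r)-\bar g(r)\bigr)\,dt,\qquad K(x,r)=(x+u(s,r)v,\ r).
\]
The function $u$ is well defined, smooth and compactly supported on $\T\times(0,l)$. The diffeomorphism $K$ preserves $s$, $r$ and volume, and it commutes with the translation by $\omega$. Moreover,
\[
K_*\bigl(\bar g\,v+\delta\bar g\,\partial_\theta\bigr)=\bigl(\bar g+\delta k\bar g\,\partial_su\bigr)v+\delta\bar g\,\partial_\theta=X_\delta .
\]
Consequently $F'=K^{-1}\tilde F_\delta K$ is given on $W$ by
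\[
F'(x,r)=\bigl(x+\omega+\bar g(r)(-a,\beta+\delta-\rho),\ r\bigr).
\]
This is \eqref{eq:model} with angle $\beta+\delta$ and with $\bar g$ in place of $b$. The restriction of $\bar g$ to $(0,\eps)$ is a profile, and $\bar g=1$ beyond $\eps/2$. So $F'$ is a model map satisfying (2) and (3). The map $G=\hat hK$ satisfies (1), and $GF'G^{-1}=\hat h\tilde F_\delta\hat h^{-1}\to\tilde F$ as $\delta\to0$.
\end{proof}

\section{Replacing tubes}

The next lemma is a version of the usual equidistribution step of \cite{AK}. We write $|\cdot|$ for the maximum norm on $\R^n$.

\begin{lemma}\label{lem:bulk}
Let $F$ be a model map with bulk $U$, let $\Psi\colon M\to\R^n$ be continuous, and let $\bar\Psi$ be its mean over $U$. For every $\eps>0$ there is $G\in\Diff_\mu(M)$, compactly supported in $U$ and commuting with $F$, such that
\[
\int_U|\Pi(\Psi\circ G)-\bar\Psi|\,d\mu<\eps .
\]
\end{lemma}

\begin{proof}
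Write $U=Y\times\T$, where $Y=B\times\T^{d-3}$ is connected and has dimension at least two. Let $\Gamma$ be the group generated by the flows of compactly supported divergence-free vector fields on $Y$. Near any given point, each coordinate field agrees with such a field. Hence a $\Gamma$-invariant $L^2$ function has zero distributional derivatives and is constant.

Let $\Phi=\Pi\Psi\in L^2(Y,\R^n)$. The unique element of least norm in the closed convex hull of $\{\Phi\circ p:p\in\Gamma\}$ is $\Gamma$-invariant, so it equals $\bar\Psi$. Thus some finite convex combination $\sum_it_i\,\Phi\circ p_i$ is within $\eps/2$ of $\bar\Psi$ in $L^1(Y)$. Choose a smooth loop $(P_t)_{t\in\T}$ in $\Gamma$, supported in a compact subset of $Y$, which equals $p_i$ on an interval of length almost $t_i$ for each $i$. We can arrange that $\int_\T\Phi\circ P_t\,dt$ is within $3\eps/4$ of $\bar\Psi$ in $L^1(Y)$.

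Let $\beta$ be the angle of $F$. For an integer $q\ge1$ with $q\beta\in\Z$, the map $G_q(x,\theta)=(P_{q\theta}(x),\theta)$ preserves volume and commutes with $F$. As $q\to\infty$ we have, for each $x\in Y$,
\[
\Pi(\Psi\circ G_q)(x)=\int_\T\Psi(P_{q\theta}(x),\theta)\,d\theta\longrightarrow\int_\T\Phi(P_t(x))\,dt .
\]
By bounded convergence we may take $G=G_q$ with $q$ large.
\end{proof}

Fix a sequence $\psi_1,\psi_2,\ldots$ which is uniformly dense in the set of continuous functions $M\to[-1,1]$ of mean zero. A \emph{configuration} is a pair $(F,H)$, where $F$ is a model map and $H\in\Diff_\mu(M)$ is compactly supported in $N$. Its \emph{associated map} is $f=HFH^{-1}$. If $\beta$ is the angle of $F$ and $W$ is an inner tube of $F$, we put
\[
c_n(W)=\limsup_{m\to\infty}\ \sup_{\beta'\ge\beta}\ \max_{i,j\le n}\Bigl|\int_W(\psi_i\circ H\circ F_{\beta'}^m)\,(\psi_j\circ H)\,d\mu\Bigr| .
\]
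Clearly $c_n(W)\le c_{n+1}(W)\le\mu(W)$. A configuration $(F',H')$ \emph{keeps} $W$ if $W$ is a tube of $F'$ with the same twist data, $H'=H$ on $W$, and the angle of $F'$ is at least $\beta$. In that case $c_n(W)$ does not increase.

\begin{proposition}\label{prop:replace}
Let $(F,H)$ be a configuration and let $\mathcal K$ be a family of inner tubes of $F$. Let $n\ge1$ and $\tau>0$, and put
\[
Z=N\setminus\bigcup\mathcal K,\qquad\Delta=\max_{j\le n}\frac1{\mu(Z)}\Bigl|\int_Z\psi_j\circ H\,d\mu\Bigr| .
\]
There is a configuration $(F',H')$ which keeps every tube of $\mathcal K$, whose associated map $f'$ is arbitrarily close to $HFH^{-1}$, and which has the following properties:
\begin{enumerate}
\item every core of $F$ is a core of $F'$, and on it $F'=F$ and $H'=H$;
\item $F'$ has a family $\mathcal N$ of inner tubes contained in $Z$, each of measure less than $\tau$, with
\[
\mu\Bigl(Z\setminus\bigcup\mathcal N\Bigr)<\tau,\qquad\sum_{W\in\mathcal N}c_n(W)\le\Delta\mu(Z)+\tau ;
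\]
\item the image under $H'$ of some core contains a periodic orbit of $f'$ along which the averages of $\psi_1,\ldots,\psi_n$ have absolute value at most $\Delta+\tau$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\eps>0$ be small. The constants in $O(\eps)$ below depend only on $\mu(Z)$. Put $\Psi=(\psi_1,\ldots,\psi_n)$.

Apply Proposition~\ref{prop:shrink} in turn to each tube not in $\mathcal K$, including the outer one, each time replacing $H$ by $HG$. We can make the total measure of these tubes less than $\eps$, with an arbitrarily small change of the associated map. Each $G$ preserves $Z$, so $\Delta$ is unchanged. The new bulk $U\subset Z$ satisfies $\mu(Z\setminus U)<\eps$. Hence the mean of $\Psi\circ H$ over $U$ has norm at most $\Delta+O(\eps)$. Now apply Lemma~\ref{lem:bulk} to $\Psi\circ H$, and again replace $H$ by $HG$. This does not change the associated map. We obtain a configuration $(F,H')$, say with angle $\beta$, such that
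\begin{equation}\label{eq:bulk}
\int_U|\Pi(\Psi\circ H')|\,d\mu\le\Delta\mu(U)+O(\eps).
\end{equation}

Choose a finite family $\mathcal N$ of inner tubes, with disjoint closures contained in $U$, which covers $U$ up to measure less than $\eps$. Take the tubes so thin that each has measure less than $\eps$ and that
\begin{equation}\label{eq:thin}
|\Psi(H'(z,\theta,y))-\Psi(H'(z_W,\theta,y))|\le\eps\quad\text{on each }W\in\mathcal N .
\end{equation}
Fix an inner profile $b_0$ on $(0,1)$ whose derivative has finitely many zeros in $(0,1-\eps)$. Give a tube $W\in\mathcal N$ of measure $l$ the profile $b_0(r/l)$ and rational parameters $a\ne0$ and $\rho<\beta$. Let $F'$ be obtained by adding these tubes to $F$. By \eqref{eq:model}, $F'\to F$ as $(a,\rho)\to(0,\beta)$. So $f'$ can be made as close to the original map as required. The tubes of $\mathcal K$ are kept. Property (1) holds because all the maps $G$ are supported away from the cores.

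To estimate $c_n(W)$ for $W\in\mathcal N$, expand
\[
\psi_i(H'(z_W,\theta,y))=\sum_{k\in\Z}\chi_{i,k}(y)\,e(k\theta)
\]
in $L^2$. By \eqref{eq:model} and \eqref{eq:thin}, the integral in the definition of $c_n(W)$ differs by at most $2\eps l$ from
\[
l\sum_{k\in\Z}\langle\chi_{i,k},\chi_{j,k}\rangle_{L^2(\T^{d-3})}\ e(km\rho)\int_0^1e\bigl(km(\beta'-\rho)b_0(t)\bigr)\,dt .
\]
The absolute values of the inner products sum to at most $1$. The image under $b_0$ of Lebesgue measure on $(0,1-\eps)$ is absolutely continuous. Also $|km(\beta'-\rho)|\ge m(\beta-\rho)$ for $k\ne0$ and $\beta'\ge\beta$. By the Riemann--Lebesgue lemma, for large $m$ the last integral is at most $2\eps$ in absolute value, uniformly in such $k$ and $\beta'$. The term with $k=0$ is bounded by $l\int|\chi_{i,0}|\,dy$. Using \eqref{eq:thin} once more, we get
\[
c_n(W)\le\int_W|\Pi(\Psi\circ H')|\,d\mu+5\eps\mu(W).
\]
Summing over $\mathcal N$ and using \eqref{eq:bulk} gives (2) when $\eps$ is small.

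By \eqref{eq:bulk}, the mean of $|\Pi(\Psi\circ H')|$ over $\bigcup\mathcal N$ is at most $\Delta+O(\eps)$. By \eqref{eq:thin}, the same bound holds on some circle $\{z_W\}\times\T\times\{y\}$ with $W\in\mathcal N$. The map $F'$ rotates this circle by $\rho$, and the denominator of $\rho$ tends to infinity as $\rho\uparrow\beta$. So for $\rho$ close to $\beta$, the average of $\Psi\circ H'$ along an orbit in this circle is within $\eps$ of its average over the circle. This gives (3).
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{thm-main}
Let $M$ be a compact connected smooth manifold of dimension at least three, with or without boundary, and let $\mu$ be a probability measure on $M$ with a smooth positive density. There exists a $C^\infty$ diffeomorphism $f\colon M\to M$ preserving $\mu$ with the following properties:
\begin{enumerate}
\item $f$ is mixing with respect to $\mu$, and hence topologically mixing;
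\item the uniform measures on a sequence of periodic orbits of $f$ converge weakly to $\mu$;
\item the periodic points of $f$ are dense, so $f$ is Devaney chaotic;
\item $\|Df^m\|_\infty$ grows subexponentially, and all Lyapunov exponents of all $f$-invariant probability measures vanish;
\item $f$ has zero topological entropy.
\end{enumerate}
\end{thm-main}

\begin{proof}
We construct configurations in stages $n=1,2,\ldots$. At the beginning of stage $n$ we have a configuration $(F,H)$ and a family $\mathcal A$ of its inner tubes, called \emph{active}, such that
\begin{gather}
\mu(W)\le(n+1)^{-8}\ \text{ for }W\in\mathcal A,\qquad\mu\Bigl(N\setminus\bigcup\mathcal A\Bigr)\le(n+1)^{-8},\label{eq:A1}\\
\sum_{W\in\mathcal A}c_n(W)\le\frac3n .\label{eq:A2}
\end{gather}
For $n=1$, take a model map without inner tubes and $H=\mathrm{id}$, and apply Proposition~\ref{prop:replace} with $\mathcal K=\emptyset$ and $\tau=2^{-8}$. Condition \eqref{eq:A2} holds because $c_1(W)\le\mu(W)$.

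\emph{Description of stage $n$.} Put $L=n+1$. We split $\mathcal A$ into families $\mathcal G_1,\ldots,\mathcal G_L$ such that, for all $j,k\le L$,
\begin{equation}\label{eq:groups}
\Bigl|\mu\Bigl(\bigcup\mathcal G_k\Bigr)-\frac1L\Bigr|\le L^{-3}+L^{-8},\qquad\Bigl|\int_{\bigcup\mathcal G_k}\psi_j\circ H\,d\mu\Bigr|\le L^{-3}+L^{-8}.
\end{equation}
To see that this is possible, assign the tubes to the families independently and uniformly at random. By \eqref{eq:A1}, each of the $L(L+1)$ quantities inside the absolute values has mean within $L^{-8}$ of zero and variance at most $L^{-9}$. By Chebyshev's inequality, \eqref{eq:groups} fails with probability at most $L(L+1)L^{-3}<1$.

The stage consists of $L$ steps. In its $k$th step we apply Proposition~\ref{prop:replace} with $L$ in place of $n$, with $\tau=(L+1)^{-8}$, and with $\mathcal K$ equal to the current active family minus $\mathcal G_k$. Call the resulting family $\mathcal N_k$. The new active family is $\mathcal K\cup\mathcal N_k$.

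The tubes of $\mathcal G_k$ have been kept until this step. The set $Z$ is the union of these tubes and a set of measure at most $L^{-8}$. By \eqref{eq:groups}, $|\mu(Z)-1/L|\le2L^{-3}$ and $\Delta\mu(Z)\le2L^{-3}$. Hence
\begin{equation}\label{eq:step}
\frac1{2L}\le\mu(Z)\le\frac2L,\qquad\Delta\le\frac4{L^2},\qquad\sum_{W\in\mathcal N_k}c_L(W)\le\frac3{L^3}.
\end{equation}
After $L$ steps the active family is $\mathcal N_1\cup\dots\cup\mathcal N_L$, and it satisfies \eqref{eq:A1} and \eqref{eq:A2} with $n+1$ in place of $n$. By \eqref{eq:A2} and \eqref{eq:step}, in every step of stage $n$ we have
\begin{equation}\label{eq:kept}
\sum_{W\in\mathcal K}c_n(W)\le\frac6n,\qquad\mu\Bigl(N\setminus\bigcup\mathcal K\Bigr)\le\frac2n .
\end{equation}

\emph{The size of the perturbations.} Number all steps consecutively by $p=1,2,\ldots$. Step $p$ belongs to a stage $n_p$, keeps a family $\mathcal K_p$, and leads from $(F_p,H_p)$ to $(F_{p+1},H_{p+1})$. Let $f_p=H_pF_pH_p^{-1}$. The family $\mathcal K_p$ is known before step $p$ is carried out. By \eqref{eq:kept} and the definition of $c_n$, we can choose at that moment an integer $m_p$, with $m_p>m_{p-1}$ if $p\ge2$, such that the associated map $g$ of \emph{any} configuration keeping the tubes of $\mathcal K_p$ satisfies
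\begin{equation}\label{eq:corr}
\Bigl|\int(\psi_i\circ g^m)\,\psi_j\,d\mu\Bigr|\le\frac9{n_p}\quad\text{for }i,j\le n_p\text{ and }m\ge m_p .
\end{equation}
Indeed, after the change of variables by the conjugacy, the tubes of $\mathcal K_p$ contribute at most $7/n_p$ and the rest contributes at most $2/n_p$. The supremum over $\beta'$ in the definition of $c_n$ makes $m_p$ independent of the new angle. In particular, \eqref{eq:corr} will hold for $g=f_{p+1}$.

Still before step $p$, choose a closed neighbourhood $\mathcal U_p$ of $f_p$, of diameter less than $1/p$, on which $\lambda<1/p$. This is possible by \eqref{eq:lambda} and upper semicontinuity. For $p\ge2$ we also require that $\mathcal U_p\subset\mathcal U_{p-1}$ and that every $g\in\mathcal U_p$ satisfy
\begin{equation}\label{eq:window}
\Bigl|\int(\psi_i\circ g^m)\,\psi_j\,d\mu\Bigr|\le\frac{10}{n_{p-1}}\quad\text{for }i,j\le n_{p-1}\text{ and }m_{p-1}\le m\le m_p .
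\end{equation}
These are finitely many conditions, and $f_p$ satisfies them strictly by \eqref{eq:corr} for step $p-1$. Now carry out step $p$ so that $f_{p+1}$ lies in the interior of $\mathcal U_p$. The maps $f_p$ converge to some $f\in\bigcap_p\mathcal U_p$.

\emph{Properties of $f$.} The intervals $[m_{p-1},m_p]$ cover all large integers, and $n_p\to\infty$. By \eqref{eq:window}, $\int(\psi_i\circ f^m)\psi_j\,d\mu\to0$ for all $i,j$. The functions $\psi_j$ span a dense subspace of the mean zero functions in $L^2(\mu)$, and $\mu$ has full support. This proves (1).

By Proposition~\ref{prop:replace}(3) and \eqref{eq:step}, step $p$ produces a periodic orbit of $f_{p+1}$ along which the averages of $\psi_1,\ldots,\psi_{n_p}$ have absolute value at most $5/n_p^2$. This orbit lies in the image of a core. By Proposition~\ref{prop:replace}(1), all later maps agree with $f_{p+1}$ on it, so it is a periodic orbit of $f$. The uniform measures on these orbits converge weakly to $\mu$, which proves (2). Since $\mu$ has full support, (3) follows.

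Finally, $\lambda(f)<1/p$ for every $p$, so $\lambda(f)=0$. Hence no invariant measure has a positive Lyapunov exponent. The exponents sum to zero, because $f$ preserves a smooth positive density, so they all vanish. This proves (4), and (5) follows from \eqref{eq:entropy}.
\end{proof}

\end{document}
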